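\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\conngon}{conn.gon}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Measures of irrationality and multiplication maps on abelian varieties}
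\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a positive dimensional subvariety of codimension $c\geq 1$ of a simple complex abelian variety, and let $X_n$ be its inverse image under multiplication by $n$. We show that every curve on $X_n$ has gonality at least a constant times $n^{2c}$. It follows that the covering gonality, the connecting gonality and the degree of irrationality of $X_n$ all have order exactly $n^{2c}$. The subvariety $X$ need not be smooth, general, or a complete intersection. The proof rests on an interpolation theorem: for an ample bundle $L$ and $\varepsilon>0$, there is $\delta>0$ such that any $\delta n^{2c}$ points of $X_n$ impose independent conditions on $L^{\otimes m}$ for $m\geq\varepsilon n^2$. We also determine, up to a constant factor, the range of $k$ in which $\Sym^kX_n$ is algebraically hyperbolic.
\end{abstract}

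\maketitle

\section{Introduction}

The gonality of a curve is the least degree of a non-constant map to $\mathbb{P}^1$. Its growth in a tower of \'etale covers controls the points of bounded degree in the tower. Over $\mathbb{C}$ this growth is usually estimated by the inequality of Li and Yau \cite{LY}, which bounds the gonality below in terms of the first eigenvalue of the Laplacian. This was done by Abramovich \cite{Abr} for modular curves, and by Ellenberg, Hall and Kowalski \cite{EHK} for general expanding families.

For a projective variety $Y$ of higher dimension, several invariants play the role of the gonality (see \cite{BDELU}). The \emph{degree of irrationality} $\irr(Y)$ is the least degree of a dominant rational map $Y\dashrightarrow\mathbb{P}^{\dim Y}$. The \emph{covering gonality} $\covgon(Y)$ and the \emph{connecting gonality} $\conngon(Y)$ are the least gonality of an irreducible curve through one, respectively two, general points. One has
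\[
\covgon(Y)\leq\conngon(Y)\leq\irr(Y).
\]

This article studies these invariants in the most basic \'etale tower. Let $A$ be an abelian variety with a symmetric very ample line bundle $L$. Let $X\subset A$ be a subvariety of codimension $c$, and put $X_n:=[n]^{-1}(X)$, where $[n]$ is multiplication by $n$. The $L$-degree of $X_n$ is $n^{2c}\deg X$, so a general projection bounds all three invariants by this number.

\begin{question}\label{q}
Do the measures of irrationality of $X_n$ grow like $n^{2c}$?
\end{question}

The existing methods give the following.
\begin{itemize}
\item[--] If $X$ is a curve of genus at least two which generates $A$, then the first eigenvalue of $X_n$ has order $n^{-2}$, and the Li--Yau inequality gives a positive answer.
\item[--] If $X$ is of general type, then the canonical bundle of $X_n$ dominates a multiple of $n^2L$, and the method of Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite{BDELU} gives a lower bound of order $n^2$. This is sharp for $c=1$.
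\end{itemize}
When $\dim X\geq 2$ and $c\geq 2$, we know of no general lower bound beyond $n^2$. The same gap occurs for complete intersections in projective space. There the canonical bundle gives a bound which is additive in the degrees, and the problem of finding a multiplicative one was raised in \cite{BDELU}. Such a bound is due to Lazarsfeld \cite{Laz97} for curves, and to Chen, Church and Zhao \cite{CCZ} for \emph{general} complete intersections of large degrees. Question \ref{q} is the counterpart of that problem for towers, although we have not seen it in print in this form. Here $X$ is fixed and arbitrary, so one can use neither a degeneration nor a flag of ample divisors.

Some hypothesis is needed to exclude products (Example \ref{product}). Our main result answers the question for every subvariety of a simple abelian variety. In fact it applies to all curves on $X_n$, and not only to those through a general point.

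\begin{thmA}
Let $A$ be a simple complex abelian variety with a symmetric very ample line bundle $L$, and let $X\subset A$ be an irreducible subvariety of positive dimension and of codimension $c\geq 1$. There is $\delta>0$, depending only on $(A,L)$ and $\deg X$, such that the following statements hold for all $n\geq 1$.
\begin{itemize}
\item[(1)] Every irreducible curve on $X_n$ has gonality greater than $\delta n^{2c}$.
\item[(2)] Every irreducible component $Y$ of $X_n$ satisfies
\[
\delta n^{2c}<\covgon(Y)\leq\conngon(Y)\leq\irr(Y)\leq n^{2c}\deg X.
\]
\end{itemize}
\end{thmA}

The bundle $L^{\otimes m}$ separates only about $m$ arbitrary points of $A$, because the points may lie on a curve of small degree. We show that on $X_n$ it separates many more.

\begin{thmB}
Let $A$, $L$, $X$ and $c$ be as in Theorem A, and let $\varepsilon>0$. There is $\delta>0$, depending only on $(A,L)$, $\deg X$ and $\varepsilon$, with the following property. Let $n\geq 1$ and $m\geq\varepsilon n^2$. If a finite set $Z\subset X_n$ fails to impose independent conditions on $H^0(A,L^{\otimes m})$, then there is an irreducible subvariety $V\subseteq A$ with
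\[
\dim V\geq c\qquad\text{and}\qquad |Z\cap V|>\delta\, n^{2\dim V}\deg V.
\]
In particular, every set of at most $\delta n^{2c}$ points of $X_n$ imposes independent conditions.
\end{thmB}

The proof of Theorem B considers a subvariety $V$ on which $Z$ is as dense as possible, and excludes the case $\dim V<c$ by a dichotomy. If $V$ cannot be defined by equations of degree much smaller than $n^2$, then $Z$ is denser on a larger subvariety. If it can, then an auxiliary function shows that $Z$ is denser on a smaller one.

The first half uses Hilbert function estimates of the kind proved by Chardin and Philippon \cite{CP}, in the manner of Walsh \cite{Wal}. The auxiliary function in the second half is modelled on the bounds for the intersection of a curve with a subvariety of codimension at least two, due to Yamanoi \cite{Yam} and to Corvaja and Zannier \cite{CZ}. It is combined with a zero estimate in the style of Philippon \cite{Phi}.

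The hyperbolicity of symmetric powers was studied by Cadorel, Campana and Rousseau \cite{CCR}. In our tower, Theorem B locates the threshold up to a constant. Let $L^{(k)}$ be the ample line bundle on $\Sym^kA$ which pulls back to $L^{\boxtimes k}$ on $A^k$.

\begin{corC}
Let $A$, $L$, $X$ and $c$ be as in Theorem A. There is $\delta>0$ such that, for $1\leq k\leq\delta n^{2c}$, every non-constant morphism $\phi:B\to\Sym^kX_n$ from a smooth projective curve satisfies
\[
2p_g(B)-2\ \geq\ \frac{\delta n^2}{k}\,\deg\phi^*L^{(k)}.
\]
Thus $\Sym^kX_n$ is algebraically hyperbolic for $k\leq\delta n^{2c}$. It contains rational curves for $k\geq n^{2c}\deg X$.
\end{corC}

These results determine orders of growth. We do not prove that $\irr(X_n)/n^{2c}$ has a limit, and we do not treat non-simple abelian varieties.

\subsection{Organization}
In \S\ref{sec2} we prove the estimates for Hilbert functions. In \S\ref{sec3} we bound the intersection of $X_n$ with subvarieties defined in small degree, and we prove Theorem B. Theorem A and Corollary C are deduced in \S\ref{sec4}, which ends with some examples.

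\subsection{Conventions}
We work over $\mathbb{C}$. Throughout, $A$, $L$, $X$ and $c$ are as in Theorem A, and
\[
g:=\dim A\geq 2,\qquad d:=\dim X=g-c,\qquad q:=n^2.
\]
Thus $[n]^*L\cong L^{\otimes q}$. Degrees of subvarieties are taken with respect to $L$, and a \emph{form of degree $t$} is an element of $H^0(A,L^{\otimes t})$. For a reduced closed subset $V\subseteq A$, we write $h_V(t)$ for the dimension of the space of restrictions to $V$ of the forms of degree $t$. Smooth curves are connected. The genus $p_g$ and the gonality of an irreducible curve are those of its normalization.

\section{Hilbert functions of subvarieties}\label{sec2}

The simplicity of $A$ is not used in this section.

\subsection{Definition and first estimates}

\begin{definition}
Let $t\geq 1$ be an integer. A non-empty closed subset $V\subseteq A$ of pure dimension is \emph{$t$-defined} if there is a space $\Lambda$ of forms of degree $t$ such that every irreducible component of $V$ is an irreducible component of the zero locus of $\Lambda$.
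\end{definition}

We allow $\Lambda=0$, so $A$ itself is $t$-defined. A $t$-defined set is $t'$-defined for all $t'\geq t$. We put
\[
t^*:=gt+g+1\leq 3gt,\qquad \kappa:=\frac{1}{2^g\,g!}.
\]

We use Nadel vanishing in the following form \cite[\S 9.4]{Laz}. Let $S$ be a smooth projective variety with an ample line bundle $L$, and let $\mathfrak b\neq 0$ be the base ideal of a linear subsystem of $|tL|$. Then
\[
H^i\big(S,\omega_S\otimes L^{\otimes k}\otimes\mathcal J(\mathfrak b^\lambda)\big)=0\qquad\text{for } i>0\text{ and }k>\lambda t.
\]

\begin{lemma}\label{isolated}
Let $S\subseteq A$ be a smooth complete intersection of $j$ members of $|L|$, where $0\leq j<g$. Let $Y\subseteq S$ be the zero locus of a space of forms of degree $t$, and let $z$ be an isolated point of $Y$. Then there is a form of degree $t^*$ which vanishes on $Y\setminus\{z\}$ and does not vanish at $z$.
\end{lemma}

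\begin{proof}
Let $\mathfrak b\subseteq\mathcal O_S$ be the base ideal. It is non-zero, since $S$ is connected of positive dimension. The ideal $\mathfrak b^g$ has multiplicity at least $\dim S$ at every point of $Y$, so the zero locus of $\mathcal J:=\mathcal J(\mathfrak b^g)$ is exactly $Y$.

We have $\omega_S=L^{\otimes j}|_S$ and $t^*-j>gt$, whence $H^1(S,L^{\otimes t^*}\otimes\mathcal J)=0$. As $z$ is a connected component of $Y$, there is a section on $S$ with the required values. It lifts to $A$ by the Koszul resolution of $\mathcal O_S$, because $H^i(A,L^{\otimes(t^*-i)})=0$ for $1\leq i\leq j$.
\end{proof}

Part (2) of the next lemma is a version of the lower bound of \cite{CP}.

\begin{lemma}\label{hilbert}
Let $V\subseteq A$ be a closed subset of pure dimension $j$.
\begin{itemize}
\item[(1)] If $V$ is irreducible, then $h_V(k)\leq(g+1)k^j\deg V$ for $k\geq 1$.
\item[(2)] If $V$ is $t$-defined, then $h_V(k)\geq\binom{k-t^*+j}{j}\deg V$ for $k\geq t^*$. In particular,
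\[
h_V(k)\geq\kappa\,k^j\deg V\qquad\text{for }k\geq 6gt.
\]
\item[(3)] If $V\neq A$ is irreducible and $t$-defined, then the forms of degree $t^*$ vanishing on $V$ generate the ideal of $V$ at its generic point.
\item[(4)] If $V$ is an irreducible $t$-defined curve, then $p_g(V)\leq t^*\deg V$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The forms of degree $k$ embed $V$ as a non-degenerate variety of degree $k^j\deg V$ in $\mathbb{P}^{h_V(k)-1}$. The degree exceeds the codimension, so $h_V(k)\leq k^j\deg V+j$.

(2) If $j=g$, this follows from $h_A(k)=k^g\deg A/g!$. Let $j<g$, and put $e:=\deg V$. Choose general forms $\ell_0,\dots,\ell_j$ of degree one, and let $S:=\{\ell_1=\dots=\ell_j=0\}$. The map $(\ell_0:\dots:\ell_j):V\to\mathbb{P}^j$ is finite, and it is \'etale over $(1:0:\dots:0)$. Its fibre $V\cap S=\{z_1,\dots,z_e\}$ consists of isolated points of the zero locus of $\Lambda$ on $S$.

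By Lemma \ref{isolated}, there are forms $P_1,\dots,P_e$ of degree $t^*$ whose matrix of values on this fibre is invertible. The matrix stays invertible on nearby fibres. Hence a relation $\sum P_i\,Q_i(\ell_0,\dots,\ell_j)=0$ on $V$, with the $Q_i$ homogeneous of degree $k-t^*$, forces all $Q_i$ to vanish. This gives the first inequality. For the second, note that $k-t^*\geq k/2$ when $k\geq 6gt$.

(3) Let $\mathfrak b$ be the base ideal of $\Lambda$, and let $\lambda\leq g$ be its log canonical threshold at the generic point of $V$. At that point $\mathcal J(\mathfrak b^\lambda)$ is radical with zero locus $V$, so it equals the ideal of $V$. Since $t^*-g>\lambda t$, the sheaf $\mathcal J(\mathfrak b^\lambda)\otimes L^{\otimes t^*}$ is $0$-regular, hence globally generated.

(4) For $k\gg 0$, part (2) and Riemann--Roch on the normalization give
\[
(k-t^*+1)\deg V\leq h_V(k)\leq k\deg V+1-p_g(V).\qedhere
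\]
\end{proof}

\subsection{Two consequences}
In the next two lemmas, $C\geq 1$ denotes a constant which depends only on $g$.

\begin{lemma}\label{up}
Let $t\geq(6g)^g$, and let $V$ be an irreducible subvariety which is not $t$-defined. Then there is an irreducible subvariety $W\supsetneq V$ such that
\[
t^{\dim W}\deg W\leq C\,t^{\dim V}\deg V.
\]
\end{lemma}

\begin{proof}
Put $t_0:=\lfloor t/(6g)^g\rfloor$ and $t_i:=(6g)^it_0\leq t$ for $0\leq i\leq g$. Let $Y_i$ be the zero locus of all forms of degree $t_i$ which vanish on $V$, so that $Y_0\supseteq\dots\supseteq Y_g$. Let $j_i$ be the largest dimension of a component of $Y_i$ containing $V$. By hypothesis $\dim V<j_i\leq g$, so $j_i=j_{i+1}$ for some $i<g$.

Let $W\supseteq V$ be a component of $Y_{i+1}$ of dimension $j_{i+1}$. It is also a component of $Y_i$, so it is $t_i$-defined. Every form of degree $t_{i+1}$ which vanishes on $V$ vanishes on $W$. By Lemma \ref{hilbert},
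\[
\kappa\,t_{i+1}^{\dim W}\deg W\leq h_W(t_{i+1})=h_V(t_{i+1})\leq(g+1)\,t_{i+1}^{\dim V}\deg V.
\]
The assertion follows, since $t/t_{i+1}\leq 2(6g)^g$.
\end{proof}

\begin{lemma}\label{dependent}
Let $m\geq 3g(6g)^g$, and let $Z\subset A$ be a finite set which fails to impose independent conditions on the forms of degree $m$. Then there is an irreducible subvariety $V$ of positive dimension such that
\[
|Z\cap V|\geq C^{-1}m^{\dim V}\deg V.
\]
\end{lemma}

\begin{proof}
We may assume that $Z$ is minimal among the sets which fail to impose independent conditions. Then a form of degree at most $m$ which vanishes at all points of $Z$ but one also vanishes at the last.

Put $t_0:=\lfloor m/(3g(6g)^g)\rfloor$ and $t_i:=(6g)^it_0$ for $0\leq i\leq g$. Let $Y_i$ be the zero locus of all forms of degree $t_i$ which vanish on $Z$. As $t_g^*\leq m$, Lemma \ref{isolated} shows that no point of $Z$ is isolated in $Y_g$. Thus, for every $z\in Z$,
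\[
g\geq\dim_zY_0\geq\dots\geq\dim_zY_g\geq 1.
\]
It follows that there are $0\leq i<g$ and $1\leq j\leq g$ such that $\dim_zY_i=\dim_zY_{i+1}=j$ for at least $|Z|/g^2$ points $z\in Z$.

Let $V'$ be the union of the $j$-dimensional components of $Y_{i+1}$ through these points. They are components of $Y_i$, so $V'$ is $t_i$-defined. Every form of degree $t_{i+1}$ which vanishes on $Z$ vanishes on $V'$. Therefore
\[
g^2|Z\cap V'|\geq|Z|\geq h_Z(t_{i+1})\geq h_{V'}(t_{i+1})\geq\kappa\,t_{i+1}^j\deg V'.
\]
Since $m/t_{i+1}$ is bounded in terms of $g$, some component of $V'$ has the required property.
\end{proof}

\section{Interpolation on inverse images}\label{sec3}

For an irreducible subvariety $V\subseteq A$, we put
\[
\nu(V):=q^{\dim V}\deg V.
\]
This is the degree of $V$ with respect to $[n]^*L$. A point has $\nu=1$.

\subsection{Curves on moving divisors}
The simplicity of $A$ enters through the theorem of Bloch and Ochiai (see \cite{Kaw}): the Zariski closure of an entire curve in $A$ is a translate of an abelian subvariety. Hence no divisor of $A$ contains a non-constant entire curve. The following lemma is a relative form of Demailly's observation \cite{Dem} that hyperbolicity bounds the degree of a curve by its genus.

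\begin{lemma}\label{hyperbolic}
For every $a\geq 1$ there is $M_a>0$ with the following property. Let $\Gamma$ be a smooth projective curve, let $y:\Gamma\to A$ be a non-constant morphism, and let $\gamma:\Gamma\to|aL|$ be a morphism. If $y(p)$ lies on the divisor $\gamma(p)$ for all $p\in\Gamma$, then
\[
\deg y^*L\leq M_a\big(p_g(\Gamma)-1+\deg\gamma^*\mathcal O(1)\big).
\]
\end{lemma}

\begin{proof}
Since $A$ is simple, $p_g(\Gamma)\geq g\geq 2$. Write $|aL|=\mathbb{P}^N$, and let $T$ be a product of $N$ curves of genus two. Compose a finite morphism $T\to\mathbb{P}^N$ with general automorphisms of $\mathbb{P}^N$. This gives finite morphisms $\pi_0,\dots,\pi_N:T\to\mathbb{P}^N$ and hypersurfaces $E_0,\dots,E_N$ of some degree $b$, such that $\pi_i$ is \'etale outside $E_i$ and $\bigcap E_i=\emptyset$. Put
\[
D_i:=\{(x,w)\in A\times T\mid x\text{ lies on the divisor }\pi_i(w)\}.
\]

An entire curve in $D_i$ has constant projection to $T$. It therefore lies in a divisor of $A$, and it is constant. By Brody's lemma \cite{Bro}, the derivatives at the origin of the holomorphic maps from the unit disc to $D_i$ are uniformly bounded. Now let $\Gamma'$ be a smooth projective curve of genus at least two with a morphism to $D_i$. The pull-back of the flat form representing $c_1(L)$ is at most a fixed multiple of the hyperbolic area form of $\Gamma'$. By Gauss--Bonnet,
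\[
\deg_{\Gamma'}L\leq M\,(2p_g(\Gamma')-2),
\]
where $M$ depends only on $(A,L)$ and $a$.

Choose $i$ with $\gamma(\Gamma)\not\subset E_i$. Let $\Gamma'$ be the normalization of a component of $\Gamma\times_{\mathbb{P}^N}T$, formed with $\pi_i$, and let $e$ be its degree over $\Gamma$. Then $\Gamma'$ maps to $D_i$, and $\Gamma'\to\Gamma$ has at most $b\deg\gamma^*\mathcal O(1)$ branch points. By Riemann--Hurwitz,
\[
e\deg y^*L\leq M\,e\,\big(2p_g(\Gamma)-2+b\deg\gamma^*\mathcal O(1)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{independent}
For every $a\geq 1$ there is $\delta_a>0$ with the following property. Let $V$ be an irreducible $t$-defined subvariety of positive dimension, and let $R$ be an integer with $t\leq R\leq\delta_aq$. Let $u_0,\dots,u_N$ be a basis of the forms of degree $a$. If $v_0,\dots,v_N$ are forms of degree $R$ and $\sum v_i\cdot[n]^*u_i$ vanishes on $V$, then every $v_i$ vanishes on $V$.
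\end{lemma}

\begin{proof}
Suppose that some $v_i$ does not vanish on $V$. Cut $V$ with $\dim V-1$ general members of $|L|$. The result is an irreducible $t$-defined curve of degree $\deg V$, on which this $v_i$ does not vanish. Let $\Gamma$ be its normalization. By Lemma \ref{hilbert} (4), $p_g(\Gamma)\leq 3gR\deg V$.

Let $y:\Gamma\to A$ be induced by $[n]$, and let $\gamma:\Gamma\to|aL|$ be the morphism which extends $p\mapsto[\sum v_i(p)u_i]$. Then $y(p)$ lies on $\gamma(p)$ for all $p$. Moreover $\deg y^*L=q\deg V$ and $\deg\gamma^*\mathcal O(1)\leq R\deg V$. Lemma \ref{hyperbolic} gives $q\leq(3g+1)M_aR$, which is impossible if $\delta_a<1/((3g+1)M_a)$.
\end{proof}

\subsection{Subvarieties defined in small degree}
The following is the main step of the article.

\begin{proposition}\label{down}
For every $\eta>0$ there is $0<\beta\leq 1$, depending only on $(A,L)$, $\deg X$ and $\eta$, with the following property. Let $V$ be an irreducible subvariety of dimension $j$, where $1\leq j<c$. Assume that $V$ is $t$-defined for some $t\leq\beta q$. Then every finite set $Z\subseteq V\cap X_n$ is covered by finitely many irreducible subvarieties $W_i\subsetneq V$ with
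\[
\sum_i\nu(W_i)\leq\eta\,\nu(V).
\]
\end{proposition}

\begin{proof}
We first fix the parameters. Let $K\geq\max\{2g,4g^3/\eta\}$ be a multiple of $g$, and let $a$ be an integer with
\begin{equation}\label{choice}
\kappa\,a>(g+1)^2\,2^g\,K^{g-1}\deg X.
\end{equation}
Put
\[
s:=Ka,\qquad \sigma:=s/g,\qquad \tau:=6g^2t,\qquad R:=s\tau.
\]
The integers $a$ and $s$ do not depend on $n$ or $V$. We may therefore choose $\beta$ so small that $t\leq\beta q$ implies
\begin{equation}\label{small}
R\leq\delta_aq,\qquad 2R\leq aq,\qquad \tau\leq\eta q/2.
\end{equation}

We may assume that $Z\neq\emptyset$. Choose $H\in|L|$ disjoint from $Z\cup[n]Z$. We identify the forms of degree $k$ with the space $\mathcal A_k$ of rational functions on $A$ with poles bounded by $kH$. We write $\mathcal A_k(V)$ and $\mathcal A_k(X)$ for the spaces of their restrictions. If $\partial_1,\dots,\partial_g$ is a basis of the invariant vector fields on $A$, then $\partial_l\mathcal A_k\subseteq\mathcal A_{k+1}$.

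\smallskip

\noindent\underline{Step 1.} We construct vector fields on $V$. Put $r:=g-j$. By Lemma \ref{hilbert} (3), there are $f_1,\dots,f_r\in\mathcal A_{t^*}$ which vanish on $V$ and have independent differentials at its generic point. After reordering the $\partial_l$, the minor $\Delta:=\det(\partial_lf_i)_{1\leq i,l\leq r}$ is non-zero on $V$. Cramer's rule gives vector fields
\[
\xi_k=\Delta\,\partial_{r+k}+\sum_{l\leq r}b_{kl}\,\partial_l=:\sum_{l\leq g}b_{kl}\,\partial_l\qquad(1\leq k\leq j)
\]
which annihilate $f_1,\dots,f_r$. The non-zero $b_{kl}$ are, up to sign, maximal minors of the matrix $(\partial_lf_i)$. They lie in $\mathcal A_{r(t^*+1)}\subseteq\mathcal A_{\tau-1}$.

The open set $V^\circ:=V\setminus(H\cup\{\Delta=0\})$ is smooth, and $\xi_1,\dots,\xi_j$ is a frame of its tangent bundle. In particular, each $\xi_k$ induces maps $\mathcal A_p(V)\to\mathcal A_{p+\tau}(V)$. For $\alpha\in\mathbb{N}^j$, write $\xi^\alpha:=\xi_1^{\alpha_1}\cdots\xi_j^{\alpha_j}$. A function which is regular at a point of $V^\circ$ has multiplicity at least $\mu$ there if and only if its derivatives $\xi^\alpha$ with $|\alpha|<\mu$ vanish there.

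\smallskip

\noindent\underline{Step 2.} We construct a non-zero $F\in\mathcal A_{aq+R}(V)$ with multiplicity at least $s$ at every point of $Z\cap V^\circ$. For $u\otimes v\in\mathcal A_p\otimes\mathcal A_{p'}(V)$, put
\[
\ev(u\otimes v):=(u\circ[n])\,v\in\mathbb{C}(V),\qquad
\tilde\xi_k(u\otimes v):=u\otimes\xi_kv+n\sum_l\partial_lu\otimes b_{kl}v.
\]
Then $\tilde\xi_k$ takes values in $\mathcal A_{p+1}\otimes\mathcal A_{p'+\tau}(V)$, and $\ev\circ\,\tilde\xi_k=\xi_k\circ\ev$ by the chain rule.

We look for a non-zero $P\in\mathcal A_a\otimes\mathcal A_R(V)$ such that
\begin{equation}\label{conditions}
\tilde\xi^\alpha P\ \text{ restricts to zero in }\ \mathcal A_{2s}(X)\otimes\mathcal A_{2R}(V)\quad\text{for all }|\alpha|<s.
\end{equation}
Since $R\geq 6gt$, Lemma \ref{hilbert} (2) shows that there are at least $\kappa\,a^gR^j\deg V$ unknowns. By Lemma \ref{hilbert} (1), the number of linear equations is at most
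\[
s^j\cdot(g+1)(2s)^d\deg X\cdot(g+1)(2R)^j\deg V\ \leq\ (g+1)^2\,2^g\,s^{g-1}\deg X\cdot R^j\deg V.
\]
Here we used $j+d\leq g-1$, which is the hypothesis $j<c$. As $s=Ka$, inequality \eqref{choice} shows that a non-zero solution $P$ exists.

By Lemma \ref{independent} and \eqref{small}, the function $\ev(P)$ is not identically zero on $V$. If $z\in Z$, then $z\in V\setminus H$ and $[n]z\in X\setminus H$. Thus \eqref{conditions} gives
\[
(\xi^\alpha\ev(P))(z)=(\tilde\xi^\alpha P)([n]z,z)=0\qquad\text{for }|\alpha|<s.
\]
Let $\theta$ be a rational function on $A$ with divisor $[n]^*H-qH$. It is a unit at the points of $Z$. Then $F:=\theta^a\ev(P)$ lies in $\mathcal A_{aq+R}(V)$ and has the required multiplicities.

\smallskip

\noindent\underline{Step 3.} We cover $Z$. The set $Z\setminus V^\circ$ lies on the divisor cut on $V$ by $\Delta$, viewed as a form of degree $\tau$. The sum of $\nu$ over the components of this divisor is at most $(\tau/q)\,\nu(V)\leq\frac{\eta}{2}\,\nu(V)$.

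For $0\leq i\leq j$, let $Y_i\subset V^\circ$ be the locus where $F$ has multiplicity greater than $i\sigma$. It is the zero locus in $V^\circ$ of the span $\Lambda_i$ of the functions $\xi^\alpha F$ with $|\alpha|\leq i\sigma$. Since $j\sigma<s$, we have $Z\cap V^\circ\subseteq Y_j$, and \eqref{small} gives
\[
\Lambda_i\subseteq\mathcal A_{aq+2R}(V)\subseteq\mathcal A_{2aq}(V).
\]
For $z\in Z\cap V^\circ$, we have
\[
j-1\geq\dim_zY_0\geq\dots\geq\dim_zY_j\geq 0.
\]
Two consecutive terms are equal, so $z$ lies on a common irreducible component of $Y_i$ and $Y_{i+1}$ for some $i<j$.

Fix $i$, and fix $\rho$ with $1\leq\rho\leq j$. Let $W$ run over the closures of the common components of $Y_i$ and $Y_{i+1}$ which have codimension $\rho$ in $V$. Each $W$ is a component of the base locus of $\Lambda_i$, and $V$ is smooth at its generic point. Every member of $\Lambda_i$ has multiplicity greater than $\sigma$ along $W$. Hence each $W$ is a proper component, of multiplicity at least $\sigma^\rho$, of the intersection of $\rho$ general members of $\Lambda_i$. By the refined B\'ezout theorem \cite[\S 12.3]{Ful}, the proper components counted with multiplicity have total degree at most $(2aq)^\rho\deg V$. Therefore
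\[
\sum_W\nu(W)\leq\Big(\frac{2a}{\sigma}\Big)^\rho\nu(V)=\Big(\frac{2g}{K}\Big)^\rho\nu(V)\leq\frac{2g}{K}\,\nu(V).
\]
There are at most $g^2$ pairs $(i,\rho)$. So $Z\cap V^\circ$ is covered by proper subvarieties for which the sum of $\nu$ is at most $(2g^3/K)\,\nu(V)\leq\frac{\eta}{2}\,\nu(V)$.
\end{proof}

\subsection{Proof of Theorem B}
We may assume that $\varepsilon\leq 1$. Let $C$ be the constant of Lemmas \ref{up} and \ref{dependent}. We define weights $w_0\geq w_1\geq\dots\geq w_g>0$ as follows. Put $w_0:=1$ and $w_1:=\varepsilon^g/(2C)$. If $w_j$ is defined and $1\leq j<c$, let $\beta_j$ be the constant of Proposition \ref{down} for $\eta=w_j/2$, and put
\[
w_{j+1}:=\frac{w_j}{2C}\Big(\frac{\beta_j}{2}\Big)^g.
\]
Finally, put $w_j:=w_c$ for $j>c$. The weights do not depend on $n$.

Assume first that $n$ is so large that $\varepsilon q\geq 3g(6g)^g$, and that $\beta_jq\geq(6g)^g$ for $1\leq j<c$. For an irreducible subvariety $V\subseteq A$, define the density
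\[
\mu(V):=\frac{|Z\cap V|}{w_{\dim V}\,\nu(V)}.
\]
By Lemma \ref{dependent}, some subvariety has density at least $2$. The density takes only finitely many values greater than $1$, so we can choose $V$ with $\mu(V)$ maximal. Points have density at most $1$, whence $j:=\dim V\geq 1$. Suppose that $j<c$, and put $t:=\lfloor\beta_jq\rfloor\geq\beta_jq/2$.

If $V$ is not $t$-defined, Lemma \ref{up} gives $W\supsetneq V$ with
\[
\nu(W)\leq C(q/t)^g\,\nu(V)\leq C(2/\beta_j)^g\,\nu(V).
\]
As $w_{\dim W}\leq w_{j+1}$, we obtain $\mu(W)\geq 2\mu(V)$. This contradicts the choice of $V$.

If $V$ is $t$-defined, Proposition \ref{down} covers $Z\cap V$ by subvarieties $W_i$ with $\sum\nu(W_i)\leq\frac12w_j\nu(V)$. All weights are at most $1$, so
\[
|Z\cap V|\leq\sum_i|Z\cap W_i|\leq\mu(V)\sum_i\nu(W_i)\leq\tfrac12|Z\cap V|.
\]
This is also a contradiction.

Consequently $\dim V\geq c$ and $|Z\cap V|>w_c\,\nu(V)$, which is the assertion with $\delta=w_c$. For the finitely many remaining $n$, we take $V=A$ and decrease $\delta$ so that $\delta\,\nu(A)<1$.\qed

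\begin{remark}
The exponent in Theorem B is sharp. The intersection of $X_n$ with $d$ general members of $|L|$ consists of $q^c\deg X$ points, which lie on an irreducible variety of dimension $c$ and degree $\deg A$. By Lemma \ref{hilbert} (1), they impose at most $(g+1)m^c\deg A$ conditions on the forms of degree $m$. This is less than their number when $m/q$ is small.
\end{remark}

\section{Applications to curves and symmetric powers}\label{sec4}

\subsection{Maps of small degree between curves}
The variety $X$ is cut out set-theoretically by forms of degree $a=\deg X$, so it lies on a member of $|aL|$. Put $M:=M_a$. Let $\iota:\Gamma\to X_n$ be a non-constant morphism from a smooth projective curve. Lemma \ref{hyperbolic}, applied to $y=[n]\circ\iota$ and a constant map $\gamma$, gives
\begin{equation}\label{genus}
q\deg\iota^*L\leq M\,(p_g(\Gamma)-1).
\end{equation}

Let $\delta$ be the constant of Theorem B for $\varepsilon=1/(4M)$. We decrease it so that $\delta q^c<1$ whenever $q<4M$. The next statement follows from Theorem B by the usual trace argument (cf.\ \cite{BDELU}).

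\begin{proposition}\label{trace}
Let $\iota:\Gamma\to X_n$ be as above, and let $f:\Gamma\to B$ be a finite morphism of degree $k\leq\delta q^c$ onto a smooth projective curve. Assume that $\iota$ is injective on a general fibre of $f$. Then $2p_g(B)-2\geq b$ for every integer $b<(p_g(\Gamma)-1)/(2k)$.
\end{proposition}

\begin{proof}
Since $k\geq 1$, we have $q\geq 4M$. Thus $m:=\lceil\varepsilon q\rceil\leq q/(2M)$, and \eqref{genus} gives $m\deg\iota^*L\leq(p_g(\Gamma)-1)/2$. Let $Q$ be a line bundle of degree $b$ on $B$. Then
\[
\omega_\Gamma\otimes\iota^*L^{\otimes-m}\otimes f^*Q^{-1}
\]
has degree greater than $p_g(\Gamma)-1$, so it has a non-zero section $\psi$.

Let $p\in B$ be a general point. Then $f$ is \'etale over $p$, the section $\psi$ has no zero on $f^{-1}(p)$, and $\iota(f^{-1}(p))$ consists of $k$ distinct points of $X_n$. By Theorem B, there is a form $u$ of degree $m$ which is non-zero at exactly one of these points. The trace of $\psi\cdot\iota^*u$ is a section of $\omega_B\otimes Q^{-1}$ which does not vanish at $p$. Hence this bundle has non-negative degree.
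\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\Gamma$ be the normalization of an irreducible curve on $X_n$. Then $p_g(\Gamma)\geq 2$ by \eqref{genus}. If there were a morphism $\Gamma\to\mathbb{P}^1$ of degree $1\leq k\leq\delta q^c$, Proposition \ref{trace} with $b=0$ would give $-2\geq 0$. This proves (1), and with it the lower bound in (2).

For the upper bound, a general linear projection gives $\irr(Y)\leq\deg Y$. Since $[n]$ is \'etale of degree $q^g$ and $[n]^*L\cong L^{\otimes q}$, we have $\deg Y\leq\deg X_n=q^{g-d}\deg X$.
\end{proof}

\begin{proof}[Proof of Corollary C]
The morphism $\phi$ corresponds to a cycle $\sum m_i\Gamma_i$ on $X_n\times B$, whose components are finite over $B$. Let $k_i$ be the degree of $\Gamma_i$ over $B$, and let $e_i$ be the degree of $L$ on $\Gamma_i$. Then
\[
\sum m_ik_i=k,\qquad\sum m_ie_i=\deg\phi^*L^{(k)}>0.
\]

Suppose that $e_i>0$. The degree of a curve in $A$ is at least its gonality, so Theorem A gives $e_i>\delta q^c\geq k_i$. By \eqref{genus} and the inequality $q\geq 4M$,
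\[
x:=\frac{p_g(\Gamma_i)-1}{2k_i}\geq\frac{qe_i}{2Mk_i}\geq 2.
\]
Apply Proposition \ref{trace} to the normalization of $\Gamma_i$, with $b=\lceil x\rceil-1\geq x/2$. We obtain
\[
k_i\,(2p_g(B)-2)\geq\frac{qe_i}{4M}.
\]
In particular $p_g(B)\geq 2$, so this inequality also holds when $e_i=0$. Multiplying by $m_i$ and summing over $i$ proves the inequality of the corollary, with the constant $\min\{\delta,1/(4M)\}$.

Finally, $X_n$ contains a curve of degree, and hence of gonality, at most $q^c\deg X$. For $k\geq q^c\deg X$, a minimal pencil on this curve, completed by fixed points, gives a rational curve in $\Sym^kX_n$.
\end{proof}

\subsection{Homology covers}
Theorem A has the following intrinsic form.

\begin{corollary}\label{homology}
Let $Y$ be a smooth projective variety of dimension $d\geq 1$ whose Albanese variety $A$ is simple of dimension $g>d$. Assume that the Albanese map is generically finite onto its image. Let $Y_n\to Y$ be the connected \'etale cover obtained by pulling back $[n]:A\to A$. Then $\covgon(Y_n)$, $\conngon(Y_n)$ and $\irr(Y_n)$ are bounded above and below by positive constants times $n^{2(g-d)}$.
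\end{corollary}

\begin{proof}
Let $X$ be the Albanese image, and let $e$ be the degree of $Y\to X$. Then $Y_n\to X_n$ is surjective and generically finite of degree $e$, whence $\irr(Y_n)\leq e\cdot\irr(X_n)$. A curve through a general point of $Y_n$ maps onto a curve in $X_n$, and its gonality is at least that of its image. The assertion follows from Theorem A.
\end{proof}

\begin{example}
Let $\Gamma$ be a curve of genus $g$ with simple Jacobian. For $1\leq d<g$, the measures of irrationality of the covers $Y_n$ of $Y=\Sym^d\Gamma$ have order $n^{2(g-d)}$. For the Fano surface of lines on a smooth cubic threefold with simple intermediate Jacobian, they have order $n^6$.
\end{example}

\begin{example}\label{product}
The simplicity of $A$ cannot be dropped. Let $\Gamma_1$ and $\Gamma_2$ be curves of genera $g_1,g_2\geq 2$, and let $X=\Gamma_1\times\Gamma_2$ in the product of their Jacobians. Then $c=g_1+g_2-2$. However, $X_n$ is covered by copies of $(\Gamma_1)_n$, whose gonality is $O(n^{2g_1-2})$.
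\end{example}

\end{document}
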